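\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}{Proposition}[subsection]
\newcommand{\Rr}{\mathbb R}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\mass}{\mathbf M}
\newcommand{\weak}{\rightharpoonup}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dfc}{def}
\DeclareMathOperator{\err}{err}

\begin{document}

\title{Tangent unit-vector fields with prescribed boundary values:\\ regularity on polyhedra and infinitely many minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Prescribe a tangent unit-vector field on the faces of a convex polyhedron. Its extensions to the interior that are continuous away from the vertices fall into infinitely many homotopy classes. We show that the infimum Dirichlet energy of each class is the energy of a harmonic map, singular only at the vertices, plus $8\pi$ times the length of a minimal connection between vertices. For generic boundary values this connection contains no interior diagonal. Hence a cube, or any convex polyhedron with an interior diagonal, generically carries infinitely many topologically distinct energy minimizers.

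The main step is a regularity theorem for minimizers of the relaxed energy at flat faces and edges. Combined with the interior theorem of Tao, Zhou and Zou, it also solves Schoen's harmonic extension problem on convex polyhedra.
\end{abstract}

\section{Statement of Results}

For maps from a disk to $S^2$ with given boundary values, every homotopy class contains a minimizer of the Dirichlet energy, unless the boundary values extend conformally or anticonformally. This is due to Kuwert \cite{Ku} and Qing \cite{Q1}, following Brezis and Coron \cite{BC}. In three dimensions the model result points the other way. Brezis, Coron and Lieb \cite{BCL} showed that the infimum energy of maps $\Rr^3\to S^2$ with prescribed point singularities is $8\pi$ times the length of a minimal connection, and that it is not attained.

Majumdar, Robbins and Zyskin studied the corresponding infimum for tangent unit-vector fields on polyhedra. In \cite{MRZ} they computed it on a spherical octant and deduced bounds for a rectangular prism. They left open whether the infimum in a given class on a polyhedron is attained, and whether minimizers are regular \cite{MRZrev}. We address these questions when the tangent boundary values are prescribed.

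Let $P\subset\Rr^3$ be an open bounded convex polyhedron with vertex set $\Vcal$. A \emph{pattern} is a continuous map $g:\partial P\setminus\Vcal\to S^2$ which is tangent to each face, is $C^2$ on each closed face away from $\Vcal$, and near each vertex $a$ is constant along rays from $a$. The directions pointing from $a$ into $P$ form a spherical polygon $O_a$. Near $a$ the pattern is given by its \emph{profile} $\gamma:\partial O_a\to S^2$, which maps each side into the great circle containing that side. We describe profiles by their angle functions on the sides, and give them the $C^2$ topology.

Consider extensions $u\in C(\bar P\setminus\Vcal,S^2)$ of $g$ with finite energy
\[
E(u)=\int_P|\nabla u|^2 .
\]
The \emph{trapped area} $\Omega_a$ is minus the oriented area of the image of $P\cap\partial B_r(a)$, for small $r$. The pattern fixes the edge signs and kink numbers of \cite{RZ,MRZ}, and the trapped areas $\Omega=(\Omega_a)$ label the homotopy classes $\Ccal(\Omega)$ of extensions. The allowed values of $\Omega$ differ by $4\pi m$, where $m$ is any integer vector with $\sum_a m_a=0$. Let $L(m)$ be the least length of an integer chain with boundary $\sum_a m_a\delta_a$, and let
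\[
\Ecal(\Omega)=\inf_{u\in\Ccal(\Omega)}E(u).
\]
We call $u$ a \emph{minimizer} if it attains the infimum in its own class.

\begin{thm}\label{thm:1}
For every pattern and every allowed $\Omega$ there are $m$ and a minimizer $u\in\Ccal(\Omega-4\pi m)$, real analytic in $P$, such that
\[
\Ecal(\Omega)=E(u)+8\pi L(m).
\]
In particular, $\Ecal(\Omega)$ is attained if $\Ecal(\Omega)<\Ecal(\Omega-4\pi m)+8\pi L(m)$ for all $m\neq0$.
\end{thm}

\begin{thm}\label{thm:2}
Suppose that the open segment between two vertices $a$ and $b$ lies in $P$. Then there is a residual set of profiles at $a$ with the following property. If the profile of $g$ at $a$ belongs to this set, then infinitely many homotopy classes contain a minimizer.

More precisely, for every allowed $\Omega$ and every integer $N\ge0$ there is a minimizer $u_N$, real analytic in $P$, with trapped areas $\Omega+4\pi N(\delta_b-\delta_a)+O(1)$ and
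\[
E(u_N)=8\pi N|a-b|+O(1).
\]
\end{thm}

The proof of Theorem \ref{thm:1} also applies to boundary values without singularities.

\begin{thm}\label{thm:3}
Let $g:\partial P\to S^2$ be continuous, of degree zero, and $C^2$ on each closed face. Then $E$ attains its infimum among the extensions of $g$ in $C(\bar P,S^2)\cap H^1$. Thus $g$ has a harmonic extension that is continuous on $\bar P$ and real analytic in $P$.
\end{thm}

Section \ref{sec:pairs} sets up the relaxed problem, in which energy may concentrate on curves. Theorems \ref{thm:1} and \ref{thm:3} are proved in Section \ref{sec:bdry}, by showing that concentration which touches the boundary must occur along a whole straight segment. Theorem \ref{thm:2} is proved in Section \ref{sec:inf}. Concentration on a diagonal forces a tangent map at the vertex to be conformal in the direction of that diagonal, and the Hopf differential shows that this does not happen generically.

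The relaxed energy is due to Bethuel, Brezis and Coron \cite{BBC} and to Giaquinta, Modica and Sou\v cek \cite{GMS}. Hardt, Lin and Poon \cite{HLP} found singular minimizers within the axially symmetric class. Recently Tao, Zhou and Zou \cite{TZZ} proved regularity in the unconstrained problem, and so obtained the analogue of Theorem \ref{thm:3} for the ball, answering a question of Schoen. We rely on their interior result, stated as Theorem A below. Their boundary argument uses the curvature of the sphere, and does not apply to a face or an edge.

\subsection{Nematic liquid crystals in a polyhedral cell}

In the one-constant Oseen--Frank theory, $E$ is the elastic energy of a nematic director field, and a pattern describes strong planar anchoring on the walls of a cell. The question behind \cite{MRZ} is how many stable states the topology of such a cell can support. Theorem \ref{thm:2} shows that for generic anchoring there are infinitely many, with no defects except at the vertices. Here stable means minimizing among continuous fields with the same boundary values and topology.

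In \cite{MRZ} the director may also rotate freely within each face. Computations for that problem suggest that many classes develop singularities along edges \cite{MRZlow}. Our minimizers lie in distinct classes of their classification, but minimize only with $g$ fixed. We do not settle the problem with free rotation.

\section{Minimizing pairs}\label{sec:pairs}

Let $\omega$ be the area form of $S^2$, and let $D(u)$ be the vector field dual to $u^*\omega$, so that $2|D(u)|\le|\nabla u|^2$. We identify vector measures with one-dimensional currents, and write $\mass$ for mass. We use two standard facts about $u\in H^1$ \cite[Ch.~4]{GMS}. First, for almost every $p\in S^2$ the level set of $u$ is an integer rectifiable current $[u=p]$, and for bounded $\rho$,
\begin{equation}\label{eq:coarea}
\int_{S^2}\rho(p)\,[u=p]\,dp=\rho(u)D(u),\qquad \int_{S^2}\big|[u=p]\big|\,dp=|D(u)|.
\end{equation}
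Second,
\begin{equation}\label{eq:curl}
\rho\,\omega=d\beta\quad\Longrightarrow\quad \rho(u)D(u)=\curl(u^*\beta).
\end{equation}

\subsection{The relaxed problem}

Fix $u_0\in\Ccal(\Omega)$. A \emph{pair} $(u,J)$ consists of $u\in H^1(P,S^2)$ with trace $g$ and a finite vector measure $J$ on $\bar P$, such that the \emph{flux} $F=D(u)+4\pi J$ has the same divergence in $\Rr^3$ as $D(u_0)$. Both are extended by zero. For a pattern this means that
\begin{equation}\label{eq:flux}
\int\nabla\xi\cdot dF=\sum_a\Omega_a\,\xi(a)\qquad\text{for all }\xi\in C^1(\Rr^3).
\end{equation}
Every $u\in\Ccal(\Omega)$ gives a pair $(u,0)$. The \emph{energy measure} of a pair is
\[
\mu=\mu(u,J)=|\nabla u|^2dx+8\pi|J|,
\]
and the pair is \emph{minimizing} if it minimizes $\mu(\bar P)$. A \emph{replacement} in a set $U$ is a pair that agrees with the given one outside $U$.

\begin{lem}\label{lem:exist}
There is a minimizing pair with $J$ integer rectifiable.
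\end{lem}

\begin{proof}
Suppose $u_k\weak u$, $F_k\weak F=:D(u)+4\pi J$ and $\mu_k\weak\bar\mu$. If $Y$ is a continuous vector field with $|Y|\le1$, then $|\nabla u|^2-2D(u)\cdot Y$ is a nonnegative quadratic form in $\nabla u$. Hence $\bar\mu-2F\cdot Y\ge|\nabla u|^2-2D(u)\cdot Y$. Taking the supremum over $Y$ gives
\begin{equation}\label{eq:lsc}
\bar\mu\ge\mu(u,J).
\end{equation}
So a minimizing pair exists. By (\ref{eq:coarea}) and (\ref{eq:curl}), the integer current $[u_0=p]-[u=p]$ has the same boundary as $J$ for almost every $p$. In dimension one, the least mass with such a boundary is the same over $\Rr$ and over $\mathbb Z$, and is attained \cite{Fe,GMS}.
\end{proof}

From now on $(u,J)$ is such a pair. Variations in the target show that $u$ is weakly harmonic.

\begin{thmA}[{Tao, Zhou and Zou \cite[Theorems 1.1, 1.2(2) and Proposition 9.6]{TZZ}}]
If $J$ is integer rectifiable and $(u,J)$ minimizes $\mu$ among replacements in a ball, then $u$ is real analytic in that ball.
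\end{thmA}

The pairs in \cite{TZZ} are introduced through a Dirichlet problem with smooth data. The results just cited are the ones the authors describe as local (see their \S1.3), and they allow $J\neq0$ near the point considered. We use them in this local form.

It follows that $D(u)$ is divergence free in $P$. So in $P$ the current $J$ is a mass-minimizing integral cycle, and near each point it is a multiple of a straight line.

\subsection{Limits and tangent pairs}

Let $x_0\in\partial P$ be a point near which $g$ is Lipschitz, and put $e=g(x_0)$. Near $x_0$ write $g=Re$, where $R$ is a Lipschitz field of rotations. If $x_0$ is not a vertex we take $R\in C^2$. (At an edge, extend $g$ by adding its values at the oblique projections to the two faces, subtracting its value at the projection to the edge, and normalizing.) Put
\[
v=R^{-1}u,\qquad h=|v-e|,
\]
and extend $v$ by $e$ outside $P$. If $R^{-1}\partial_iR=a_i\times$, then $D(Rv)-D(v)-D(Re)$ is minus the curl of the field with components $a_i\cdot(v-e)$; compare \cite[(2.4)]{TZZ}. So the flux of $(v,J)$ is divergence free near $x_0$, and replacements of $(v,J)$ correspond to replacements of $(u,J)$.

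Near such points, $\mu$ and $F$ will refer to $(v,J)$. Minimality gives
\begin{equation}\label{eq:almost}
\mu(U)^{1/2}\le\tilde\mu(U)^{1/2}+C\|\nabla R\|_\infty|U|^{1/2}
\end{equation}
for every replacement in $U$. In the interior, and at a vertex of a pattern, we take $R=I$.

Suppose that $P\cap B_r(x)$ is a cone about $x$. We compare with the homogeneous extension of the data on $\partial B_r(x)$. Writing $t$ for the orientation of $J$ and $n$ for the radial direction, we get
\begin{equation}\label{eq:mono}
\frac{d}{dr}\Big[\mathrm e^{Cr}\Big(1+\frac{\mu(B_r)}r\Big)\Big]\ge\frac1r\frac d{dr}\Big[\int_{B_r}|\partial_nv|^2+8\pi\int_{B_r}(1-|t\cdot n|)\,d|J|\Big].
\end{equation}
Using (\ref{eq:mono}) successively at interior, face, edge and vertex points, a bound on $\mu(B_r)/r$ passes to all smaller concentric or nearby balls, up to a constant factor and an error $O(r)$.

\begin{lem}\label{lem:comp}
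Let $(v_k,J_k)$ be rescalings of the pair at scales tending to zero, with $\mu_k$ locally bounded. Suppose that they are defined in the interior, or in a fixed convex cone on whose boundary $v_k=e$. Then along a subsequence $v_k\weak v_\infty$ and $F_k\weak D(v_\infty)+4\pi J_\infty$. The limit pair is locally minimizing, and $\mu_k\weak\mu(v_\infty,J_\infty)$.

If $v_\infty\equiv e$, then on each compact set disjoint from $\spt J_\infty$ we have $v_k\to e$ uniformly, and $J_k=0$ for large $k$.
\end{lem}

\begin{proof}
Take a replacement $(\tilde v,\tilde J)$ of the limit in a ball $B_s$, with flux $\tilde F$. Let $\chi$ be a cutoff equal to $1$ on $B_s$ and supported in $B_{s+\epsilon}$. Project $\chi\tilde v+(1-\chi)v_k$ to $S^2$ as in \cite{HKL}. This fixes unit vectors and multiplies the energy in the shell by at most a constant.

The divergence of $\chi\tilde F+(1-\chi)F_k$ is $(\tilde F-F_k)\cdot\nabla\chi$, a bounded sequence of measures tending weakly to zero. So it is cancelled by adding a vector measure of mass $o(1)$. The new map and the corrected flux define a replacement of $(v_k,J_k)$. By (\ref{eq:lsc}) its energy in the shell is at most $C\bar\mu(\text{shell})+o(1)$. For almost every $s$, (\ref{eq:almost}) now gives $\bar\mu(B_s)\le\mu(\tilde v,\tilde J)(B_s)$. Together with (\ref{eq:lsc}) this proves the first part.

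In the second part $\mu_k\to0$ near the compact set. By (\ref{eq:mono}), $\mu_k(B_r(x))/r\to0$ there, uniformly in $x$ and small $r$. An integer current has density at least one almost everywhere, so $J_k=0$. By the small-energy estimate for harmonic maps \cite{Sc}, the oscillation of $v_k$ tends to zero on balls of radius at most half their distance to the boundary. The Poincar\'e inequality gives $v_k\to e$ uniformly.
\end{proof}

A limit of rescalings about a fixed point is a \emph{tangent pair}. By (\ref{eq:mono}), its map is homogeneous, $v_\infty(x)=\phi(x/|x|)$, and its flux is radial. Hence $J_\infty$ is a superposition of outward rays with respect to a signed measure $\sigma$ on the directions. Weak limits of weakly harmonic maps into $S^2$ are weakly harmonic. The domain of $\phi$ is conformally a disk when the point is on $\partial P$, so $\phi$ is smooth inside and continuous up to the boundary \cite{He,Q2}.

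\begin{lem}\label{lem:tangent}
At a boundary point near which $g$ is Lipschitz, every tangent pair has $v_\infty\equiv e$, and $J_\infty$ is zero or a multiple of a line through the origin.
\end{lem}

\begin{proof}
The map $\phi$ has constant boundary values, so it is constant \cite{Le}. Then $J_\infty$ is a mass-minimizing cycle, and $\sigma$ has total mass zero. If a point of $\spt\sigma^+$ and a point of $\spt\sigma^-$ were not antipodal, we could reduce the mass by replacing nearby rays with chords.
\end{proof}

For the ball, this is \cite[Lemma 3.2]{TZZ}.

\section{Regularity on faces and edges}\label{sec:bdry}

Let $x_0\in\partial P\setminus\Vcal$. Near $x_0$ define the \emph{concentration set}
\[
K=\overline{\{h>1/4\}}\cup\spt J .
\]
We show that $K$ is locally contained in a line. Section \ref{sec:flat} proves that when $K$ lies in a thin tube, it is close to a union of segments, with an error that is small \emph{relative to the radius of the tube}, however thin the tube is. Section \ref{sec:contact} deduces that $K$ cannot leave a boundary line tangentially.

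\subsection{Concentration in a thin tube}\label{sec:flat}

We use coordinates $(w,z)\in\Cc\times\Rr$, with $w=x+iy$, in which $P$ is locally $W\times\Rr$. Here $W$ is a sector with vertex $0$ contained in the upper half-plane, possibly the half-plane itself. Let $Z(\rho,s)=\{|w|\le\rho,\ |z|\le s\}$. Fix $\Lambda$. A rescaling of the pair is \emph{$(\eta,\delta)$-flat}, where $0<\delta\le\eta$, if in $Z(4,4)$
\[
|\nabla R|+|\nabla^2R|\le\eta,\qquad \int h\le\eta,\qquad \mu(Z(4,4))\le\Lambda,\qquad K\subset\{|w|\le\delta\}.
\]

\begin{prop}\label{prop:flat}
Consider a sequence of $(\eta,\delta)$-flat rescalings with $\eta\to0$, and stretch the sets $K$ by $(w,z)\mapsto(w/\delta,z)$. Along a subsequence they converge, locally in $\{|z|<2\}$, to a finite and possibly empty union of graphs of affine functions $w_j(z)$. Each graph is a limit of arcs in $K$ that cross the cylinder. Two graphs that meet over $(-2,2)$ coincide.
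\end{prop}

We need the following two-dimensional estimate, which is proved in the Appendix.

\begin{lem}\label{lem:slice}
Let $V\in H^1(\Cc\cup\{\infty\},S^2)$ have energy at most $\Lambda'$. Suppose that $V=e$ on the lower half-plane and $|V-e|\le1/4$ on $\{1<|w|<4\}$. Put $\kappa^2=\int|\partial_xV+V\times\partial_yV|^2$. Then
\[
\int_{2<|w|<3}|V-e|\le C(\Lambda')\,\kappa .
\]
Moreover $V\to e$ in measure as $\kappa\to0$, uniformly over such maps.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
We omit the index of the sequence. Constants may depend on $\Lambda$. Put
\[
B(v)=(\partial_zv,\ \partial_xv+v\times\partial_yv),\qquad X(T)=\mass(T)-\int_Tdz,
\]
and define the \emph{excess}
\[
\nu=\mu-2F_z=|B(v)|^2dx+8\pi(1-t_z)|J| .
\]
A replacement does not change $\int dF_z$, and $|B(u)-RB(v)|\le C\eta$. So for replacements in $U$,
\begin{equation}\label{eq:numin}
\nu(U)\le(1+\eta)\,\tilde\nu(U)+C\eta|U| .
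\end{equation}
By (\ref{eq:coarea}) and (\ref{eq:curl}), the \emph{fibre} $T_p=[v=p]+J$ is an integral cycle in the cylinder for almost every $p$, and
\begin{equation}\label{eq:nulow}
\nu(U)\ge2\int_{S^2}X(T_p|_U)\,dp .
\end{equation}
Let $S=\{p:|p-e|>1/2\}$. For $p\in S$ the fibre lies in $K$. Its net number of crossings of a plane $z=\text{const}$ is an integer $\theta$, with $|\theta|\le C$. This integer is the degree of $v$ over $S$ on the slice plus the net number of crossings of $J$, so it does not depend on $p$. We orient the axis so that $\theta\ge0$.

For a constant $M\ge8$ define
\[
N(s)=\nu(Z(M\delta,s)),\qquad
A(s)=\int_{Z(2M\delta,s)\setminus Z(M\delta,s)}\Big(|\nabla v|^2+\frac{h^2}{M^2\delta^2}\Big).
\]
Let $\alpha(z)$ be the mean of $h(\cdot,z)$ over $\{2\delta<|w|<3\delta\}$, and let $\|\alpha\|_s$ be its norm in $L^2(-s,s)$. Below, $2\le s<s+\lambda\le7/2$ and $\lambda\ge M\delta$.

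\medskip\noindent{\it Step 1. Decay outside the tube.}\quad
Put $f=u-Re$, so that $|f|=h$ and $u\cdot f=h^2/2$. Where $h\le1/4$, the equation $\Delta u=-|\nabla u|^2u$ gives
\begin{equation}\label{eq:sub}
\Delta h\ge-\tfrac12h|\nabla u|^2-C\eta,\qquad
\Delta h^2\ge|\nabla f|^2-C\eta h,\qquad
\Delta(h+h^2)\ge-C\eta .
\end{equation}
Since $h$ has zero trace, the last inequality holds in the half-space $y>0$ outside the tube. Cut $h+h^2$ off across $2\delta<|w|<3\delta$ and near $\partial Z(4,4)$. Then test with the Green function $G$ of the half-space, which satisfies
\[
G(\xi,\xi')\le Cyy'|\xi-\xi'|^{-3},\qquad |\nabla'G(\xi,\xi')|\le Cy|\xi-\xi'|^{-3}.
\]
For $4\delta\le|w|\le1$ and $|z|\le7/2$ we obtain
\begin{equation}\label{eq:green}
h(w,z)\le C\eta|w|+C\delta\int_{-4}^4\frac{|w|\,\alpha(z')\,dz'}{(|w|+|z-z'|)^3}\le C\Big(\eta|w|+\frac\delta{|w|}\Big).
\end{equation}
The range $|z-z'|>\lambda/2$ contributes at most $C\delta|w|\lambda^{-2}$. We apply Young's inequality to the rest, and bound $\int|\nabla f|^2$ by the second inequality in (\ref{eq:sub}). This gives
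\begin{equation}\label{eq:A}
A(s)\le CM^{-2}\|\alpha\|_{s+\lambda}^2+C_M\,\eta^2\delta^2\lambda^{-4}.
\end{equation}

\medskip\noindent{\it Step 2. Slices.}\quad
On each slice, cut $v$ off to $e$ across $M\delta<|w|<2M\delta$, and rescale by $\delta$. This gives a map $V_z$ of the sphere. Its defect $\kappa(z)$ satisfies $\int_{-s}^s\kappa^2\le C(N(s)+A(s))$, and its energy is $\kappa^2+8\pi\deg V_z$.

We have $\deg V_z\le\theta$ unless $J$ crosses the slice downwards. The set of $z\in(-s,s)$ where this happens, or where $\kappa>1$, has measure at most $C(N(s)+A(s))$. Lemma \ref{lem:slice} applies on the other slices. Hence
\begin{equation}\label{eq:alpha}
\|\alpha\|_s^2\le C\,(N(s)+A(s)),
\end{equation}
with $C$ independent of $M$.

\medskip\noindent{\it Step 3. Collapsing onto one fibre.}\quad
We use conformal dilations of the target, as in \cite{BCL}. For $|p-e|>\tau$ let $\Phi_{p,t}$ be multiplication by $t\in[0,1]$ in a M\"obius coordinate on $S^2$ in which $e=0$ and $p=\infty$. Then
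\[
|d\Phi_{p,t}(q)|\le\frac{C_\tau t}{t^2+|q-p|^2},\qquad
|\partial_t\Phi_{p,t}(q)|\le\frac{C_\tau|q-e|}{t+|q-p|}.
\]
The squares of these bounds have $p$-integrals at most $C_\tau$ and $C_\tau|q-e|^2\log(2/t)$.

Let $Z=Z(M\delta,s)$. Take a cutoff $\chi$ that vanishes exactly on $Z$ and equals $1$ outside $Z(2M\delta,s+\lambda)$. Put $\tilde v=\Phi_{p,\chi^2}(v)$. This map equals $e$ on $Z$ and on $\partial P$, and lies in $H^1$ for almost every $p$. Since $\Phi_{p,t}$ is conformal,
\[
|B(\tilde v)|\le|d\Phi|\,|B(v)|+C\chi|\nabla\chi|\,|\partial_t\Phi| .
\]
If $\chi^2$ is replaced by $\max(\chi^2,\epsilon)$, the resulting map $\tilde v_\epsilon$ gives a replacement $(\tilde v_\epsilon,J)$, by the homotopy formula. As $\epsilon\to0$, the area form $\Phi_{p,\epsilon}^*\omega$ concentrates at $p$. By (\ref{eq:coarea}), along a subsequence $D(\tilde v_\epsilon)\weak D(\tilde v)+4\pi[v=p]|_Z$ for almost every $p$. So $(\tilde v,\,J+[v=p]|_Z)$ is a replacement.

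Its current in $Z$ is $T_p|_Z$, which we may exchange for any current in $Z\cap\bar P$ with the same boundary. Let $X_*(p,s)$ be the least value of $X$ among these. Then (\ref{eq:numin}) gives
\begin{equation}\label{eq:comp}
N(s)\le8\pi(1+\eta)X_*(p,s)+\err(p),
\end{equation}
where
\[
\int_{|p-e|>\tau}\err(p)\,dp\le C_\tau\Big(N(s+\lambda)-N(s)+A(s+\lambda)+\lambda^{-2}\!\int_{Z(2M\delta,s+\lambda)}\!h^2\Big)+C_M\eta\delta^2 .
\]

\medskip\noindent{\it Step 4. The fibres are almost minimal.}\quad
For $p\in S$ let $n(p,s)$ be the number of downward crossings of the planes $z=\pm s$ by $T_p$. Pair each of these with an upward crossing in the same plane, and join the remaining points by $\theta$ chords. This shows that $X_*(p,s)\le C\delta^2+2\delta\,n(p,s)$. The integral of $n$ over an interval of values of $s$ is at most the value of $X$ on the corresponding part of $T_p$.

Apply (\ref{eq:comp}) at $s'\in(s,s+\lambda/2)$ with width $\lambda/2$, and average over $s'$ and $p\in S$. Using (\ref{eq:nulow}) and $\delta\le\lambda$, we get
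\[
N(s)\le C\big(N(s+\lambda)-N(s)+A(s+\lambda)\big)+C_M\delta^2\lambda^{-2}.
\]
Move $CN(s)$ to the left, and combine with (\ref{eq:A}) and (\ref{eq:alpha}). For a large fixed $M=M_0$, the function $Y=N+2A$ satisfies
\[
Y(s)\le c_0Y(s+\lambda)+C\delta^2\lambda^{-4},\qquad c_0<1 .
\]
This also holds for $\lambda<M\delta$, because $Y\le C$. The usual iteration gives $Y(3)\le C\delta^2$, and so $\|\alpha\|_3\le C\delta$.

Now let $M=2^jM_0$. By (\ref{eq:A}), summed over dyadic annuli, and by the last assertion of Lemma \ref{lem:slice},
\begin{equation}\label{eq:bounds}
A(\tfrac52)\le(CM^{-2}+o(1))\delta^2,\qquad N(\tfrac52)\le(C+o(1))\delta^2,\qquad\int_{Z(2M\delta,5/2)}h^2=o(\delta^2).
\end{equation}
Here $C$ is independent of $M$. For fixed small $\lambda$ choose $s\in[2,\frac52-\lambda]$ with $N(s+\lambda)-N(s)\le C\lambda\delta^2$. Integrate (\ref{eq:comp}) over $|p-e|>\tau$ and compare with (\ref{eq:nulow}). We find
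\[
\int_{|p-e|>\tau}\big(X(T_p|_Z)-X_*(p,s)\big)\,dp\le\big(C\tau^2+C_\tau(\lambda+M^{-2})+o(1)\big)\delta^2 .
\]
The integrand is the amount by which $\mass(T_p|_Z)$ exceeds the least mass with the same boundary. It does not increase when $Z$ shrinks. For $p\in S$ let $\dfc(p)$ be its value at $s=2$, which does not depend on $M$. Letting $\lambda\to0$, $M\to\infty$ and then $\tau\to0$ gives
\begin{equation}\label{eq:def}
\int_S\dfc(p)\,dp=o(\delta^2).
\end{equation}

\medskip\noindent{\it Step 5. Convergence.}\quad
Pass to a subsequence along which $\dfc(p)=o(\delta^2)$ and $X(T_p|_{\{|z|\le2\}})\to0$ for almost every $p\in S$. Decompose this part of $T_p$ into loops and arcs. The loops have total length $o(\delta^2)$. Arcs with both ends on the same end of the cylinder stay within $O(\delta)$ of that end. There are exactly $\theta$ other arcs, and each lies within $o(\delta)$ of its chord. After stretching, these chords subconverge to $\theta$ affine graphs. If two distinct graphs met over $(-2,2)$, exchanging their upper endpoints would save length at least $c\delta^2$, which is impossible.

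The graphs do not depend on $p$. To see this, take a test function $\xi$ and put $I(p)=\int_{T_p}\xi(w/\delta,z)\,dz$. For one-forms $\beta$ supported in $S$, (\ref{eq:curl}) and (\ref{eq:bounds}) give
\[
\Big|\int_SI\,d\beta\Big|\le C\|\beta\|_\infty\,\delta^{-1}\int_{\{h>1/2,\ |z|<2\}}|\nabla v|=o(1)\,\|\beta\|_\infty .
\]
So $I$ minus its mean tends to zero in $L^1(S)$. Using countably many $\xi$ and a further subsequence, we get the same graphs for almost every $p\in S$.

It remains to exclude points $x_k\in K$ whose stretched limit lies in $\{|z|<2\}$ and off the graphs. Take a small $c>0$ and let $U=B_{c\delta}(x_k)$. Then $|T_p|(U)=o(\delta)$ for almost every $p\in S$, and always $|T_p|(U)\le2c\theta\delta+X(T_p|_{\{|z|\le2\}})$. Hence
\begin{equation}\label{eq:empty}
\int_S|T_p|(U)\,dp=o(\delta).
\end{equation}
Rescale all coordinates by $\delta$ about the point of the axis nearest to $x_k$. By (\ref{eq:mono}), Lemma \ref{lem:comp} applies. By (\ref{eq:bounds}) the limit map is independent of $z$ and holomorphic in $w$. It equals $e$ for $y<0$, so it is constant. Lemma \ref{lem:comp} then puts the limit of $x_k$ in $\spt J_\infty$.

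Take a smooth $\rho\ge0$ supported in $S$ with integral $4\pi$. By (\ref{eq:curl}), $F-\int\rho(p)T_p\,dp$ has the form $\curl(v^*\beta)$, which tends weakly to zero in this rescaling. So (\ref{eq:empty}) shows that $J_\infty$ vanishes near the limit of $x_k$. This is a contradiction.
\end{proof}

\subsection{No tangential contact}\label{sec:contact}

\begin{prop}\label{prop:bdry}
Near each $x_0\in\partial P\setminus\Vcal$ the map $u$ is continuous up to the boundary, and $J$ is a constant multiple, possibly zero, of a line in $\partial P$ through $x_0$.
\end{prop}

\begin{proof}
It suffices to show that $K$ is locally contained in such a line. In that case $h\le1/4$ in $P$ near $x_0$. By (\ref{eq:sub}), $h+h^2$ is a subsolution with zero trace, so $h\to0$ at $\partial P$. By (\ref{eq:curl}), $D(v)$ is a curl. So $J$ is a cycle carried by the line.

We may assume that $x_0=0\in K$. Let $H(r)$ be the minimum of $\sup_{K\cap B_r}\dist(\cdot,\ell)$ over lines $\ell$ through $0$ that lie locally in $\partial P$. Suppose that $H(r)>0$ for all $r>0$. By Lemmas \ref{lem:comp} and \ref{lem:tangent}, $H(r)=o(r)$, and the mean of $h$ over $B_r$ tends to zero.

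\medskip\noindent{\it Step 1. A fixed axis.}\quad
In each small dyadic shell, $K$ splits into two nearly antipodal parts. These can be labelled consistently in overlapping shells. So every arc in $K$ that joins the two sides passes through $0$.

Apply Proposition \ref{prop:flat} at scales $r\to0$, with $\delta=H(6r)/r$. The limit contains the origin, so it is nonempty. All its graphs pass through the origin, so they coincide. The resulting line lies in $\bar W\times\Rr$, and hence in its boundary. Therefore $H(r)=o(H(6r))$.

It follows that the optimal lines converge to a line $\ell$, and that $K\cap B_r$ lies within $CH(r)$ of $\ell$. Take $\ell$ as the $z$-axis, and for small $z>0$ put
\[
d(z)=\sup\{|w|:(w,z')\in K,\ |z'|\le z\}.
\]
Then $d$ is positive and nondecreasing, $d(z)=o(d(12z))$, and $d(z)=O(z^3)$.

\medskip\noindent{\it Step 2. Growth of $d$.}\quad
An affine function bounded by $1$ on $[-1,0]$ is bounded by $3$ on $[0,1]$. So Proposition \ref{prop:flat} has the following consequence. For every $\epsilon>0$ there is $\eta>0$ such that
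\begin{equation}\label{eq:three}
d(z+r)\le3d(z)+\epsilon\,d(z+4r),\qquad r\le z,
\end{equation}
whenever $z$ is small and the rescalings by $r$ about $(0,\pm z)$ are $(\eta,\delta)$-flat with $\delta=d(z+4r)/r$.

The energy bound required for flatness follows from (\ref{eq:mono}). To check the condition on $h$, let $\bar h(r)$ be its mean over the cylinder at scale $r$. The derivation of (\ref{eq:green}) did not use smallness of $\int h$. It gives, for a small fixed $\lambda_0$,
\[
\bar h(\lambda_0r)\le\tfrac12\bar h(r)+Cr+C\,d(z+4r)/r .
\]
Thus if $d(z+4r')\le Cr'^2$ for all $r'\in[r,z]$, then $\bar h(r)\le C(\bar h(z)+z)$. In that case (\ref{eq:three}) holds at scale $r$, with $\epsilon\to0$ as $z\to0$.

Now take $\epsilon=1/16$ and induct on $r=z,z/4,z/16,\dots$. As long as $r^2\ge d(z)$, we get $d(z+r)\le4d(z)+r^2$. By monotonicity and $d(z)=O(z^3)$, there is $C_1\ge1$ with
\begin{equation}\label{eq:quad}
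d(z+r)\le C_1\big(d(z)+r^2\big)\qquad\text{for all small }z,r>0 .
\end{equation}
Consequently (\ref{eq:three}) holds for all $r\in[d(z)^{1/2},z]$, with $\epsilon\to0$ as $z\to0$.

\medskip\noindent{\it Step 3. An exponential weight.}\quad
Fix a small $z_0$. For $l>0$ choose $z_*\in(0,z_0]$ at which $d(z)\mathrm e^{-z/l}$ is at least half its supremum on $(0,z_0]$. Then
\begin{equation}\label{eq:exp}
d(z)\le2\,d(z_*)\,\mathrm e^{(z-z_*)/l},\qquad 0<z\le z_0 .
\end{equation}
Let $l\to0$. Since $d>0$ we have $z_*\to0$, and since $d(z)=o(d(12z))$ we have $z_*/l\to\infty$.

Fix $T$ with $\mathrm e^T\ge12C_1$, and put $r=Tl$ and $z=z_*-r$. By (\ref{eq:exp}), $d(z)\le2\mathrm e^{-T}d(z_*)$. Then (\ref{eq:quad}) gives $d(z_*)\le2C_1r^2$, and so $d(z)\le r^2$. Hence (\ref{eq:three}) applies, and with (\ref{eq:exp}) it yields
\[
d(z_*)\le\big(6\mathrm e^{-T}+2\epsilon\,\mathrm e^{3T}\big)\,d(z_*).
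\]
This is impossible once $\epsilon$ is small.
\end{proof}

\subsection{Proof of Theorems \ref{thm:1} and \ref{thm:3}}\label{sec:proof1}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Theorem A and Proposition \ref{prop:bdry}, $u$ is analytic in $P$ and continuous on $\bar P\setminus\Vcal$. Near each point of $\bar P\setminus\Vcal$, the current $J$ is a multiple of a line. So $J$ is a finite integer sum of segments joining vertices.

Write $\partial J=\sum m_a\delta_a$. By (\ref{eq:flux}), $u\in\Ccal(\Omega-4\pi m)$. Minimality of the pair shows that $\mass(J)=L(m)$, that $u$ minimizes in its class, and that $E(u)+8\pi L(m)\le\Ecal(\Omega)$.

For the reverse inequality, approximate the segments of $J$, counted with multiplicity, by disjoint smooth arcs in $P$ with the same endpoints. Along each arc insert a dipole \cite{BCL,Be}, in a tube whose radius shrinks fast enough at the vertices. This gives maps in $\Ccal(\Omega)$ with energy arbitrarily close to $E(u)+8\pi L(m)$.
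\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Define pairs using a Lipschitz extension $u_0$ of $g$. Tangency of $g$ was not used in Lemmas \ref{lem:exist}--\ref{lem:tangent} or in Proposition \ref{prop:bdry}. Lemma \ref{lem:tangent} now applies at the vertices too. The cone at a vertex contains no line, so $J_\infty=0$ there. By Lemma \ref{lem:comp}, $u$ is continuous at each vertex and $J$ vanishes nearby. Since the segments of $J$ can end only at vertices, $J=0$.
\end{proof}

\section{Infinitely many minimizers}\label{sec:inf}

Let $a$ and $b$ be as in Theorem \ref{thm:2}, so that $s_0=(b-a)/|b-a|$ is an interior point of $O_a$. Call a profile $\gamma$ \emph{exceptional} if it is the trace of a finite-energy harmonic map $\phi:O_a\to S^2$ whose differential at $s_0$ is complex linear or antilinear.

\subsection{Concentration on a diagonal}

\begin{lem}\label{lem:open}
If the current $J$ of a minimizing pair contains the segment $ab$, then the profile of $g$ at $a$ is exceptional.
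\end{lem}

\begin{proof}
Take a tangent pair $(U,J_\infty)$ at $a$, with $U(x)=\phi(x/|x|)$. The map $\phi$ is harmonic and has trace $\gamma$. By Lemma \ref{lem:comp} the pair is locally minimizing inside the cone, and the energy measures converge there. So $J_\infty$ has multiplicity at least one on the ray through $s_0$. Take this ray as the $z$-axis, oriented like $J_\infty$.

Write $U=R(z)V$, where $R(z)$ is a rotation and $V(0,z)=e$. In a stereographic coordinate centred at $e$, the map $V$ is
\[
f=\alpha(z)w+\beta(z)\bar w+O(|w|^2).
\]
We claim that $\beta=0$. The comparison is a three-dimensional form of that in \cite{BC}. Let $\psi(z)$ be a real test function, and let $\chi(w)$ be a radial cutoff at a small radius $\rho$. Put
\[
\tilde f=f+\chi(w)\,\frac{\lambda(z)}w,\qquad\lambda=\epsilon\,\psi^2\beta,
\]
and remove one unit of $J_\infty$ from the part of the axis where $\lambda\ne0$. This is a replacement. It does not change the excess of the current.

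The transverse part of the excess of the map has density $16|\partial_{\bar w}f|^2/(1+|f|^2)^2$. Off the axis, $\partial_{\bar w}\tilde f=\partial_{\bar w}f+\lambda\,\partial_{\bar w}\chi/w$, and $\int\partial_{\bar w}\chi/w=-\pi$. So the change in the numerator contributes
\[
-32\pi\epsilon\int\psi^2|\beta|^2dz+O(\epsilon\rho)+o(\epsilon).
\]
The change in the denominator and in the $z$-derivatives is bounded, on $|w|<\rho$, by
\[
C\frac{|\lambda|+|\lambda'|}{|w|}+C\frac{|\lambda'|^2|w|^2}{(|w|^2+|\lambda|^2)^2}.
\]
Taking $\psi$ supported where $\beta\neq0$, this has integral $O(\epsilon\rho)+O(\epsilon^2\log\frac1\epsilon)$. If $\beta\not\equiv0$, then choosing $\rho$ and then $\epsilon$ small lowers the excess, and hence the energy. So $\beta=0$, and $d\phi(s_0)$ is complex linear or antilinear.
\end{proof}

\subsection{Generic profiles}

\begin{prop}\label{prop:generic}
The exceptional profiles form a meagre set.
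\end{prop}

Only tangential variations of $\gamma$ are allowed, so unique continuation alone does not give transversality. The Hopf differential supplies the missing boundary condition.

\begin{proof}
Map $O_a$ conformally onto the unit disk, with coordinate $\zeta=r\mathrm e^{i\theta}$, sending $s_0$ to $0$. Replacing $\phi$ by $-\phi$ exchanges the linear and antilinear cases, so we consider the condition $\bar\partial\phi(0)=0$.

There is $p>2$, depending only on $O_a$, such that Lipschitz functions on $O_a$ lie in $W^{1,p}$ of the disk. Every finite-energy harmonic $\phi$ with trace a profile is continuous \cite{Q2}. Locally its ratios $\phi_i/\phi_3$ solve $\operatorname{div}(\phi_3^2\nabla(\phi_i/\phi_3))=0$. Hence $\phi\in W^{1,p}$, we have $|\nabla\phi|\le C/(1-r)$, and $\phi\in W^{2,q}$ near the open sides for every $q<\infty$.

Fix a solution $\phi$ with $\bar\partial\phi(0)=0$. Nearby maps whose trace is a profile are $\exp_\phi\psi$, where $\psi=\vartheta\,\mathbf t$ on each side. Here $\mathbf t$ is the unit tangent of the great circle, and $\vartheta$ is a $C^2$ function vanishing at the corners. We take $\psi\in W^{1,p}$ with $\chi\psi\in W^{2,p}$, where $\chi$ is a cutoff near $0$.

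Consider the smooth map that assigns to $(\vartheta,\psi)$ the tension field of $\exp_\phi\psi$ and its $\bar\partial$-derivative at $0$, both projected to $\phi^*TS^2$. The tension field lies in $W^{-1,p}$, and its product with $\chi$ lies in $L^p$. The derivative of this map is
\[
(\vartheta,\psi)\mapsto(\mathcal L\psi,\ \nabla_{\bar\zeta}\psi(0)),
\]
where $\mathcal L$ is the Jacobi operator. For fixed $\vartheta$ it is Fredholm of index $-2$. We show below that it is onto. Then the solutions near $\phi$ form a Banach manifold, whose projection to the profiles is Fredholm of index $-2$. By the Sard--Smale theorem \cite{Sm} the image is meagre. Countably many such neighbourhoods cover all solutions, so the proposition follows.

Let $(Y,c)$ annihilate the range. Then $Y$ is a section of $\phi^*TS^2$ which lies in $W^{1,p'}$ near the boundary and has zero trace. Away from $0$ it solves
\[
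\Delta Y+|\nabla\phi|^2Y+2(\nabla\phi\cdot\nabla Y)\phi=0 .
\]
By Hardy's inequality and $p>2$, bootstrapping gives $Y\in W^{1,q}$ near the boundary for every $q<\infty$. Near the open sides $Y\in W^{2,q}$. Varying $\vartheta$ gives $\partial_rY\cdot\mathbf t=0$ on each side. In a unitary frame near $0$, the source dual to $\nabla_{\bar\zeta}\psi(0)$ gives
\[
Y=c'/\zeta+Y_1,\qquad Y_1\in W^{1,q}\ \text{ for all }q<2,
\]
where $c'$ is a nonzero multiple of $c$.

The linearized Hopf differential $Q=\partial_\zeta Y\cdot\partial_\zeta\phi$ is holomorphic off $0$. In the unitary frame,
\[
2Q=\nabla_\zeta Y\;\overline{\partial_{\bar\zeta}\phi}+\overline{\nabla_{\bar\zeta}Y}\;\partial_\zeta\phi .
\]
Since $\partial_{\bar\zeta}\phi(0)=0$, $Q$ is integrable near $0$. So $\zeta^2Q$ is holomorphic in the disk and vanishes at $0$. On the sides $\partial_\theta Y=0$ and $\partial_rY\cdot\partial_\theta\phi=0$, so
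\[
4\zeta^2Q=\partial_rY\cdot\partial_r\phi
\]
is real there. Near the corners $Q\in L^2$, so after reflection the corners are removable singularities. Hence $\zeta^2Q$ is constant, and so $Q=0$.

Let $\mathbf n$ be the normal of one face at $a$. On the corresponding side, $\partial_rY$ is a multiple of $\mathbf n$, and $\partial_rY\cdot\partial_r\phi=0$. Suppose that $\partial_rY\ne0$ on an arc. Then $\phi\cdot\mathbf n$ has zero Cauchy data on that arc and solves $\Delta(\phi\cdot\mathbf n)+|\nabla\phi|^2\phi\cdot\mathbf n=0$, so it vanishes identically. This is impossible, because some edge at $a$ is not parallel to the face. Therefore $Y$ has zero Cauchy data on the side. By unique continuation $Y=0$, and so $c=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}

\begin{proof}
By Proposition \ref{prop:generic} the profiles that are not exceptional form a residual set. Suppose that the profile of $g$ at $a$ is one of them. Let $(u_N,J_N)$ be a minimizing pair for the trapped areas $\Omega+4\pi N(\delta_b-\delta_a)$. By Section \ref{sec:proof1}, $u_N$ is a minimizer and $J_N$ is a sum of segments joining vertices. By Lemma \ref{lem:open} none of these segments is $ab$. Comparing with a fixed map in $\Ccal(\Omega)$ together with $N$ copies of $ab$, we get
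\begin{equation}\label{eq:up}
E(u_N)+8\pi\mass(J_N)\le8\pi N|a-b|+C .
\end{equation}

Let $\xi(x)=\frac12(|x-a|-|x-b|)$. This function is $1$-Lipschitz, and $\xi(b)-\xi(a)=|a-b|$. No three vertices of $P$ are collinear. So there is $c>0$ such that $|\xi(x)-\xi(y)|\le(1-c)|x-y|$ for every pair of vertices other than $\{a,b\}$. Testing (\ref{eq:flux}) with smooth approximations of $\xi$ gives
\begin{equation}\label{eq:down}
8\pi N|a-b|-C\le E(u_N)+8\pi(1-c)\mass(J_N).
\end{equation}
By (\ref{eq:up}) and (\ref{eq:down}), $\mass(J_N)$ is bounded independently of $N$, and $E(u_N)=8\pi N|a-b|+O(1)$. The trapped areas of $u_N$ therefore differ from $\Omega+4\pi N(\delta_b-\delta_a)$ by a bounded amount. In particular the $u_N$ lie in infinitely many homotopy classes.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:slice}}

We may assume that $\kappa$ is small. Topping \cite[Lemma 1]{To} proved that if a smooth map $S^2\to S^2$ has defect $\kappa$ below an absolute constant, then $\kappa$ is at most $C$ times the $L^2$ norm of its tension field.

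As in \cite{To}, run the harmonic map flow \cite{St} from a smooth approximation of $V$. Between singular times $-d\kappa/dt\ge c\|\partial_tV\|_{L^2}$, and $\kappa$ does not increase at singular times. So the flow has $L^2$ length at most $C\kappa$, and the defect tends to zero. Hence there is a rational map $V_*$, of degree at most $\Lambda'/8\pi$, with
\begin{equation}\label{eq:rational}
\|V-V_*\|_{L^2(S^2)}\le C\kappa .
\end{equation}

In a stereographic coordinate centred at $e$ write $V_*=p/q$, where $p$ and $q$ are polynomials of bounded degree and the coefficients of $q$ have norm one. By (\ref{eq:rational}), $|p/q|\le C\kappa$ on at least half of the lower unit half-disk. Polynomials of bounded degree are controlled by their values on any set of fixed positive area. So the coefficients of $p$ are $O(\kappa)$. On bounded sets, at a fixed distance from the zeros of $q$, it follows that $|V_*-e|\le C\kappa$. With (\ref{eq:rational}) this proves convergence in measure.

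We can also choose radii $r_1\in(1,3/2)$ and $r_2\in(7/2,4)$ such that the two circles stay a fixed distance from the zeros of $q$, and $\oint|V-V_*|\le C\kappa$ on each. Let $f$ be the stereographic coordinate of $V$, which is bounded on the annulus between them. Then $\oint|f|\le C\kappa$ on both circles, and $\|\partial_{\bar w}f\|_{L^2}\le C\kappa$ on the annulus. The Cauchy--Pompeiu formula gives $\int_{2<|w|<3}|f|\le C\kappa$. \qed

\end{document}
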